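\documentclass[a4paper,12pt,reqno]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[round]{natbib}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\const}{\mathrm{const.}}
\newcommand{\TV}{\mathrm{TV}}
\renewcommand{\theta}{\vartheta}

\begin{document}

\thispagestyle{empty}

\begin{center}
{\large\scshape A Short Proof of Asymptotic Equivalence\\[1mm]
for Regression with Non-Regular Errors}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
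\end{center}

\vspace*{1cm}

\begin{center}
{\bfseries Abstract}
\end{center}
\begin{small}
Meister and Rei{\ss} proved that nonparametric regression with an error density
which jumps at both ends of its support is asymptotically equivalent to a pair
of Poisson point processes, one below and one above the regression curve. We
give a short and elementary proof of this theorem. After localization, each
single observation is exchanged for the Poisson points in its own design cell,
so that neither binning nor the distribution of extreme values is needed. The
argument also bounds the Le Cam distance by a polynomial rate. It applies to
every H\"older regularity larger than one, where the original proof requires
regularity larger than two.
\end{small}

\vspace*{1cm}
\pagestyle{plain}

\section{Introduction} \label{S:intro}

Two sequences of statistical experiments are asymptotically equivalent if the
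data of either one can be turned into the data of the other, without knowledge
of the parameter and up to a vanishing error in total variation. Risk bounds for
bounded loss functions then pass from one to the other, see \citet{LCY00}.
\citet{BL96} showed that Gaussian nonparametric regression is equivalent in this
sense to a signal in white noise, and \citet{N96} obtained a white noise
approximation for density estimation. \citet{GN98,GN02} reached the same type of
limit for regular non-Gaussian regression models.

If the error density has jumps, the information sits in the few observations
close to the jumps, and the limit is of Poisson type. For location models, the
asymptotic sufficiency of extreme observations and its link to Poisson point
processes (PPP) are studied by \citet{M91} and \citet{JM94}. The nonparametric
result is due to \citet{MR13}: for errors on $[-1,1]$ with jumps at both
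endpoints, and for regression functions of H\"older regularity larger than two,
the regression experiment is asymptotically equivalent to two independent PPP
whose supports are bounded by the regression curve. Inference in such boundary
models has been developed further by \citet{RS17}, among others.

The only proof of this equivalence known to us is the original one. It groups
the data into bins, approximates the regression function by a step function and
reduces each bin to its minimum and maximum. The joint law of these extremes is
compared with that of two independent exponential variables, from which point
processes are built, and finally the step function is removed again. The proof
passes through eight main intermediate experiments, and its pilot estimators are
analysed by entropy bounds and norm inequalities for polynomials.

Our purpose is to show that the bins can be dropped. Given a pilot estimator of
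accuracy $\delta$, an observation matters only if its residual is within
$\delta$ of $\pm1$, which happens with probability $O(\delta)$. The observation
is thus essentially a point process with at most one point, and it can be
replaced by a PPP at the cost $O(\delta^2)$. Spreading this point over its design
cell, parallel to the pilot curve, has a cost which, summed over all cells, is of
the order of the error in the pilot's derivative. All we need, therefore, is
$n\delta^2\to0$ and a consistent derivative. A pilot estimator of this modest
quality is provided by the mean value theorem. Since regularity larger than one
suffices for it, we also obtain a positive answer to the question raised in
Section~8.4 of \citet{MR13}.

Several ingredients are borrowed. Localization by sample splitting goes back to
\citet{N96}; see \citet{GN98} for regression and \citet{RSH18} for a general
formulation. From \citet{MR13} we take the ideas of choosing a pilot estimator
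among the curves compatible with the data, of moving points along its slope, of
discarding ancillary parts of the PPP, and of altering the error density in
Hellinger distance while keeping its support. The Poisson approximation is the
elementary one of \citet{LC60}. Its use for the observations falling into a rare
set is classical in extreme value theory, see \citet{R93}. The new step is to
apply it cell by cell, in place of the analysis of binwise extremes. Apart from
the textbook facts listed at the end of Section~\ref{S:model}, everything we use
is proved below.

Section~\ref{S:model} contains the models, the theorem and the equivalence map.
Pilot estimators are constructed in Section~\ref{S:pilot}. In
Section~\ref{S:local} the two experiments are compared near a known curve, and
Section~\ref{S:final} removes the localization. Section~\ref{S:disc} comments on
the role of the smoothness assumption.

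\section{Model and main result} \label{S:model}

Both experiments are indexed by the following class of functions.

\begin{defn} \label{D:Theta}
Fix $C_\Theta>0$ and $\beta\in(0,1]$. Let $\Theta$ be the set of differentiable
functions $\theta:[0,1]\to\R$ such that $\|\theta\|_\infty\le C_\Theta$ and
\[
|\theta'(x)-\theta'(y)|\,\le\,C_\Theta|x-y|^\beta\,,\qquad x,y\in[0,1]\,.
\]
\end{defn}

Let $f_D$ be a probability density on $[0,1]$ which is bounded away from zero,
with distribution function $F_D$. Let $f_\eps$ be a probability density which
vanishes outside $[-1,1]$ and is Lipschitz continuous and strictly positive on
$[-1,1]$. Its jump sizes are denoted by
\[
a=f_\eps(1)\,,\qquad b=f_\eps(-1)\,.
\]

\begin{defn}
The regression experiment $\cA_n$ consists of the observations
\[
Y_j\,=\,\theta(x_j)+\eps_j\,,\qquad
x_j=F_D^{-1}\Big(\frac{j-1}{n-1}\Big)\,,\qquad j=1,\ldots,n\,,
\]
where $\theta\in\Theta$ and the $\eps_j$ are independent with density $f_\eps$.
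\end{defn}

\begin{defn}
The Poisson experiment $\cB_n$ consists of two independent PPP $X_1$ and $X_2$
on $S=[0,1]\times[-C_\Theta-1,C_\Theta+1]$ with the intensities
\[
\lambda_1(x,y)=na f_D(x)\,\mathbf 1\{y\le\theta(x)\}\,,\qquad
\lambda_2(x,y)=nb f_D(x)\,\mathbf 1\{y\ge\theta(x)\}\,,
\]
where $\theta\in\Theta$.
\end{defn}

We write $\TV(P,Q)=\sup_A|P(A)-Q(A)|$, which is also the mass of the positive
part of $P-Q$. The Le Cam distance $\Delta(\cE,\cF)$ of two experiments
$\cE=(P_\theta)$ and $\cF=(Q_\theta)$ is the infimum of all $\rho$ for which
there are Markov kernels $K$ and $L$, not depending on $\theta$, with
$\TV(KP_\theta,Q_\theta)\le\rho$ and $\TV(LQ_\theta,P_\theta)\le\rho$ for all
$\theta$. It satisfies the triangle inequality. Experiments at distance zero are
called equivalent.

\begin{thm} \label{T:main}
As $n\to\infty$,
\[
\Delta(\cA_n,\cB_n)\,=\,O\big(n^{-\beta/(4+2\beta)}\log^2n\big)\,.
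\]
In particular, $\cA_n$ and $\cB_n$ are asymptotically equivalent.
\end{thm}

This contains Theorem~2.1 of \citet{MR13}. There $f_D$ is Lipschitz continuous
in addition, and the parameters satisfy $\|\theta\|_\infty\le C_\Theta$,
$\|\theta''\|_\infty\le C_\Theta$ and a H\"older condition on $\theta''$. They
form a subset of our $\Theta$ with $\beta=1$, and restricting the parameter set
cannot increase $\Delta$.

The proof uses three sequences,
\[
h=\lfloor n^{1/(2+\beta)}\rfloor^{-1}\,,\qquad
\eta=h^{1+\beta}\log^2n\,,\qquad \delta=7\eta\,,
\]
which are chosen so that
\begin{equation} \label{eq:tuning}
nh\eta\ge\log^2n\,,\qquad h^{-1}\le\sqrt n\,,\qquad
\sqrt n\,\delta=O\big(n^{-\beta/(4+2\beta)}\log^2n\big)\,.
\end{equation}
The \emph{design cells} are the intervals
\[
I_j=\big[F_D^{-1}((j-1)/n),\,F_D^{-1}(j/n)\big]\,,\qquad j=1,\ldots,n\,.
\]
Each $f_j=nf_D\mathbf 1_{I_j}$ is a probability density, and $x_j\in I_j$
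because $\frac{j-1}n\le\frac{j-1}{n-1}\le\frac jn$. Let $J_0$ and $J_1$ be the
sets of even and of odd indices in $\{1,\ldots,n\}$, and let $J$ stand for either
of them. In experiment $\cA_J$ only the $Y_j$ with $j\in J$ are observed, and in
$\cB_J$ only the restrictions of $X_1$ and $X_2$ to the strips $I_j\times\R$ with
$j\in J$. The strips overlap only in null sets. Hence we may identify
\begin{equation} \label{eq:split}
\cA_n=\cA_{J_0}\otimes\cA_{J_1}\,,\qquad \cB_n=\cB_{J_0}\otimes\cB_{J_1}\,,
\end{equation}
where $\otimes$ denotes independent observation.

For orientation, here is the map from $\cA_n$ to $\cB_n$ which the proof yields.
\begin{enumerate}
\item Compute a pilot estimator $\psi$ from the $Y_j$ with even $j$, and form the
residuals $Z_j=Y_j-\psi(x_j)$ for odd $j$.
\item For each odd $j$ draw $U_j$ from $f_j$. If $Z_j\ge1-\delta$, give $X_1$ the
point $(U_j,\psi(U_j)+Z_j-1)$. If $Z_j\le-1+\delta$, give $X_2$ the point
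$(U_j,\psi(U_j)+Z_j+1)$. Discard all other residuals, and any point outside $S$.
\item Over the odd cells, add to $X_1$ a PPP of intensity $naf_D$ on the part of
$S$ below $\psi-\delta$, and to $X_2$ a PPP of intensity $nbf_D$ on the part
above $\psi+\delta$.
\item Compute a new pilot estimator from the points obtained so far, and use it
to convert the $Y_j$ with even $j$ in the same way.
\end{enumerate}

We rely on the following standard facts. With
$H^2(p,q)=\int(\sqrt p-\sqrt q)^2$, product measures satisfy
\begin{align}
\TV\Big(\bigotimes_jP_j,\bigotimes_jQ_j\Big)&\,\le\,\sum_j\TV(P_j,Q_j)\,,
\label{eq:TV}\\
\TV\Big(\bigotimes_jP_j,\bigotimes_jQ_j\Big)^2&\,\le\,\sum_jH^2(P_j,Q_j)\,.
\label{eq:H}
\end{align}
The first bound follows by exchanging one factor at a time; for the second see
Section~2.4 of \citet{T09}. Restrictions of a PPP to disjoint sets are
independent PPP. Measurable images and independent superpositions of finite PPP
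are PPP, whose intensity measures are the corresponding images and sums, see
\citet{R93}.

From now on $n$ is sufficiently large. The threshold for $n$, the positive
constants written as $\const$ and those implied by $O(\cdot)$ depend only on
$C_\Theta$, $\beta$, $f_D$ and $f_\eps$.

\section{Pilot estimators} \label{S:pilot}

For $\psi\in\Theta$ consider the neighbourhood
\[
\Theta(\psi)\,=\,\big\{\theta\in\Theta:\ \|\theta-\psi\|_\infty\le\delta,\
\|\theta'-\psi'\|_\infty\le\delta/h\big\}\,.
\]
We look for an estimator $\hat\theta$, based on half of the data, whose
neighbourhood contains $\theta$ with high probability.

The two models can be treated together. In $\cA_J$ we call $(x_j,Y_j-1)$ a
\emph{lower point} and $(x_j,Y_j+1)$ an \emph{upper point}, for $j\in J$. In
$\cB_J$ the lower points are the observed points of $X_1$ and the upper points
are those of $X_2$. In either case the graph of $\theta$ almost surely passes
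above all lower points and below all upper points.

Every $\theta\in\Theta$ has $|\theta'|\le2C_\Theta$ at some point, and hence
$\|\theta'\|_\infty\le3C_\Theta$. By the Arzel\`a--Ascoli theorem we can fix a
finite list $\Psi\subset\Theta$ such that each $\theta\in\Theta$ is within
uniform distance $\eta$ of a member of $\Psi$. The length of the list will play
no role.

\begin{defn}
A function $\psi\in\Psi$ is \emph{admissible} if $\psi(x)\ge y-\eta$ for all
lower points $(x,y)$ and $\psi(x)\le y+\eta$ for all upper points $(x,y)$. The
estimator $\hat\theta$ is the first admissible member of $\Psi$, or the first
member of $\Psi$ if none is admissible.
\end{defn}

This estimator is measurable and takes finitely many values. It is almost surely
admissible, since so is any $\psi\in\Psi$ with $\|\psi-\theta\|_\infty\le\eta$.

\begin{prop} \label{P:pilot}
In each of the experiments $\cA_{J_0}$, $\cA_{J_1}$, $\cB_{J_0}$, $\cB_{J_1}$,
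\[
\sup_{\theta\in\Theta}P_\theta\big(\theta\notin\Theta(\hat\theta)\big)
\,=\,O(n^{-1})\,.
\]
\end{prop}

\begin{proof}[Proof of Proposition \ref{P:pilot}]
Call a point $(x,y)$ \emph{close} if $|y-\theta(x)|\le\eta$, and put
$c=\min_{[-1,1]}f_\eps>0$. A given cell $I_j$, $j\in J$, fails to supply a close
lower point with probability $P(\eps_j<1-\eta)\le1-c\eta$ in $\cA_J$, and with
probability $e^{-a\eta}$ in $\cB_J$. Both numbers are at most $e^{-c\eta}$, and
different cells act independently. The same holds for upper points.

Cut $[0,1]$ into $1/h$ intervals of length $h$, called blocks. A block contains
at least $nh\inf f_D-2$ consecutive cells, and so at least $\const\cdot nh$ cells
with index in $J$. Thus every block contains a close lower point and a close
upper point, except on an event whose probability is at most
\[
2h^{-1}\exp(-\const\cdot nh\eta)\,=\,O(n^{-1})
\]
by \eqref{eq:tuning}. We work outside this event and put
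$g=\theta-\hat\theta$.

Admissibility gives $g(x)\le2\eta$ at a close lower point $(x,y)$, and
$g(x)\ge-2\eta$ at a close upper point. As $g$ is continuous, every block
contains a point where $|g|\le2\eta$. Now take any $x\in[0,1]$ and three
consecutive blocks whose union contains $x$. The points just found in the two
outer blocks are at least $h$ apart, so by the mean value theorem
$|g'(\xi)|\le4\eta/h$ for some $\xi$ between them. Since $|x-\xi|\le3h$ and
$\eta/h=h^\beta\log^2n$, we get
\[
|g'(x)|\,\le\,4\eta/h+2C_\Theta(3h)^\beta\,\le\,5\eta/h\,\le\,\delta/h\,.
\]
Finally, every $x$ is within distance $h$ of a point where $|g|\le2\eta$, so that
$\|g\|_\infty\le2\eta+5\eta=\delta$.
\end{proof}

\section{Asymptotic equivalence near a known curve} \label{S:local}

In this section $\psi\in\Theta$ is fixed, $\theta$ ranges over $\Theta(\psi)$,
and $g=\theta-\psi$. We write $\Delta_\psi$ for the Le Cam distance with
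parameter set $\Theta(\psi)$. The kernels may depend on $\psi$; the constants do
not.

For $|t|\le\delta$ put
\[
k_t(z)\,=\,a\,\mathbf 1_{[1-\delta,\,1+t]}(z)
+b\,\mathbf 1_{[-1+t,\,-1+\delta]}(z)\,,\qquad p_t=\int k_t\,.
\]
The function $k_t$ describes the two ends of the shifted density
$f_\eps(\cdot-t)$, each made flat. For large $n$ we have $\delta\le1/2$, and for
$|t|,|u|\le\delta$,
\begin{equation} \label{eq:k}
p_t\,\le\,2(a+b)\delta\,\le\,1\,,\qquad \int|k_t-k_u|\,=\,(a+b)|t-u|\,.
\end{equation}

Let $\nu\ge0$ be a function on $\R^2$ with $\int\nu\le1$. A \emph{Bernoulli
process} with intensity $\nu$ is a point process which is empty with probability
$1-\int\nu$ and, for every Borel set $A$, consists of exactly one point, located
in $A$, with probability $\int_A\nu$.

\begin{defn}
Experiment $\cC_J$ consists of independent Bernoulli processes with the
intensities
\[
\nu_j(x,z)\,=\,f_j(x)\,k_{g(x_j)}(z)\,,\qquad j\in J\,.
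\]
\end{defn}

\begin{lem} \label{L:AC}
We have $\Delta_\psi(\cA_J,\cC_J)=O(\sqrt n\,\delta)$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{L:AC}]
Let $M=(-1+\delta,1-\delta)$ and $w=f_\eps\mathbf 1_M/\int_Mf_\eps$. For
$|t|\le\delta$ consider the probability density
\[
q_t\,=\,k_t+(1-p_t)\,w\,.
\]
Like $f_\eps(\cdot-t)$, it vanishes outside $[-1+t,1+t]$. On this interval the
Lipschitz continuity of $f_\eps$ gives
\[
|q_t(z)-f_\eps(z-t)|\,=\,O(\delta)\,.
\]
Indeed, for $z\ge1-\delta$ we have $q_t(z)=f_\eps(1)$ and
$z-t\in[1-2\delta,1]$, and the left end is symmetric. For $z\in M$, both $z$ and
$z-t$ lie in $[-1,1]$, and $q_t(z)=(1+O(\delta))f_\eps(z)$ because $p_t$ and
$1-\int_Mf_\eps$ are $O(\delta)$. Since $f_\eps$ is bounded away from zero on
$[-1,1]$, it follows that
\[
H^2\big(q_t,f_\eps(\cdot-t)\big)\,\le\,
\int_{-1+t}^{1+t}\frac{(q_t(z)-f_\eps(z-t))^2}{f_\eps(z-t)}\,dz
\,=\,O(\delta^2)\,.
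\]
Observing $\cA_J$ amounts to observing the residuals $Y_j-\psi(x_j)$, $j\in J$,
whose densities are $f_\eps(\cdot-g(x_j))$. By \eqref{eq:H}, their joint law is
within total variation distance $O(\sqrt n\,\delta)$ of the law of independent
variables $Z_j$ with the densities $q_{g(x_j)}$.

The experiment formed by these $Z_j$ is equivalent to $\cC_J$. Given $Z_j$,
return the empty configuration if $Z_j\in M$, and otherwise the single point
$(U_j,Z_j)$, where $U_j$ is drawn independently from $f_j$. This is a Bernoulli
process with intensity $\nu_j$. Conversely, given such a process, return the
second coordinate of its point, or a draw from $w$ if it is empty. The result
has the density $q_{g(x_j)}$. Neither map involves $\theta$.
\end{proof}

Next we replace the Bernoulli processes by PPP and, in the same step, the value
$g(x_j)$ by $g(x)$.

\begin{defn}
Experiment $\cD_J$ consists of independent PPP with the intensities
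\[
\mu_j(x,z)\,=\,f_j(x)\,k_{g(x)}(z)\,,\qquad j\in J\,.
\]
\end{defn}

\begin{lem} \label{L:CD}
We have $\Delta_\psi(\cC_J,\cD_J)=O(\delta/h+n\delta^2)$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{L:CD}]
Let $P_j$ and $Q_j$ be the laws of the $j$th process in $\cC_J$ and in $\cD_J$,
and put $r_j=\int\mu_j$. The law $Q_j$ gives mass $e^{-r_j}\ge1-r_j$ to the empty
configuration. On the one-point configurations it has the density
$e^{-r_j}\mu_j\ge\mu_j-r_j\mu_j$. No other configurations are charged by $P_j$,
so the positive part of $P_j-Q_j$ has mass
\begin{align*}
\TV(P_j,Q_j)&\,\le\,\Big(r_j-\int\nu_j\Big)_+
+\int(\nu_j-\mu_j+r_j\mu_j)_+\\
&\,\le\,\int(\mu_j-\nu_j)_++\int(\nu_j-\mu_j)_++r_j^2
\,=\,\int|\nu_j-\mu_j|+r_j^2\,.
\end{align*}
By \eqref{eq:k} we have $r_j\le2(a+b)\delta$ and, as $x_j\in I_j$,
\[
\int|\nu_j-\mu_j|\,=\,(a+b)\int_{I_j}|g(x_j)-g(x)|\,f_j(x)\,dx
\,\le\,(a+b)\,|I_j|\,\|g'\|_\infty\,.
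\]
The lengths $|I_j|$ add up to at most one, and $\|g'\|_\infty\le\delta/h$. Now
sum over $j\in J$ and apply \eqref{eq:TV}.
\end{proof}

\begin{lem} \label{L:DB}
We have $\Delta_\psi(\cD_J,\cB_J)=0$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{L:DB}]
The band $\{(x,y):|y-\psi(x)|\le\delta\}$ lies in $S$ and contains the graph of
every $\theta\in\Theta(\psi)$. Outside the band, $\lambda_1$ and $\lambda_2$ do
not depend on $\theta$. The points outside the band are independent of those
inside, so they can be deleted and simulated anew. Hence $\cB_J$ is equivalent to
its restriction to the band.

Within the band, move each point $(x,y)$ of $X_1$ to $(x,y-\psi(x)+1)$ and each
point $(x,y)$ of $X_2$ to $(x,y-\psi(x)-1)$, and superpose the two images. The
ranges $\psi(x)-\delta\le y\le\theta(x)$ and $\theta(x)\le y\le\psi(x)+\delta$
become $[1-\delta,1+g(x)]$ and $[-1+g(x),-1+\delta]$, respectively. Over the
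cells $I_j$, $j\in J$, we therefore obtain independent PPP with the intensities
$\mu_j$. The operation can be undone, because the sign of the second coordinate
shows whether a point came from $X_1$ or from $X_2$.
\end{proof}

By \eqref{eq:tuning}, both $\delta/h$ and $n\delta^2$ are
$O(\sqrt n\,\delta)$. The three lemmas thus combine to the following bound.

\begin{prop} \label{P:local}
For $J\in\{J_0,J_1\}$ we have
$\sup_{\psi\in\Theta}\Delta_\psi(\cA_J,\cB_J)=O(\sqrt n\,\delta)$.
\end{prop}

\section{Final proof} \label{S:final}

\begin{proof}[Proof of Theorem \ref{T:main}]
Fix $J\in\{J_0,J_1\}$ and let $P^J_\theta$ and $Q^J_\theta$ be the laws of the
data in $\cA_J$ and $\cB_J$. For each $\psi$ in the finite list $\Psi$,
Proposition~\ref{P:local} provides a kernel $K_\psi$ such that
\[
\TV(K_\psi P^J_\theta,Q^J_\theta)\,\le\,\const\cdot\sqrt n\,\delta
\qquad\text{for all }\theta\in\Theta(\psi)\,.
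\]
Let $\cE$ be any of the four experiments in Proposition~\ref{P:pilot}, with its
estimator $\hat\theta$. In $\cE\otimes\cA_J$, keep the first component and apply
$K_{\hat\theta}$ to the second. This defines a Markov kernel which does not
depend on $\theta$. Conditioning on the first component shows that, for every
$\theta\in\Theta$, the total variation distance between the resulting law and
the law in $\cE\otimes\cB_J$ is at most
\[
E_\theta\,\TV(K_{\hat\theta}P^J_\theta,Q^J_\theta)
\,\le\,\const\cdot\sqrt n\,\delta
+P_\theta\big(\theta\notin\Theta(\hat\theta)\big)
\,=\,O(\sqrt n\,\delta+n^{-1})\,.
\]
The same argument applies with $\cA_J$ and $\cB_J$ interchanged, so that
\[
\Delta(\cE\otimes\cA_J,\,\cE\otimes\cB_J)\,=\,O(\sqrt n\,\delta+n^{-1})\,.
\]
We use this first with $\cE=\cA_{J_0}$, $J=J_1$ and then with $\cE=\cB_{J_1}$,
$J=J_0$. In view of \eqref{eq:split},
\begin{align*}
\Delta(\cA_n,\cB_n)&\,\le\,
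\Delta(\cA_{J_0}\otimes\cA_{J_1},\,\cA_{J_0}\otimes\cB_{J_1})
+\Delta(\cA_{J_0}\otimes\cB_{J_1},\,\cB_{J_0}\otimes\cB_{J_1})\\
&\,=\,O(\sqrt n\,\delta+n^{-1})\,,
\end{align*}
and \eqref{eq:tuning} gives the stated rate.
\end{proof}

\section{Discussion} \label{S:disc}

\subsection{General remarks}

The removal of the bins accounts both for the shorter proof and for the weaker
smoothness condition. With $m$ bins, the exponential approximation of the
extremes in \citet{MR13} needs $m=o(n^{2/3})$, while moving the design points to
the bin centres needs an estimator of $\theta'$ with error $o(m/n)$; see their
Corollary~5.1 and Lemma~4.1. At regularity $s$ the derivative is estimated at the
rate $n^{-(s-1)/(s+1)}$, so the two demands are compatible only for $s>2$. In
Lemma~\ref{L:CD} a point moves only within its own cell, which corresponds to
$m\asymp n$, and consistency of the derivative is enough. The blocks of
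Section~\ref{S:pilot} serve only to analyse the pilot estimator; the data are
never aggregated over them.

For the parameter class of \citet{MR13}, Theorem~\ref{T:main} gives
$\Delta(\cA_n,\cB_n)=O(n^{-1/6}\log^2n)$. We do not claim that this rate is
optimal.

\subsection{The threshold at regularity one}

Up to logarithms, the two error terms $n\delta^2$ and $\delta/h$ of
Lemma~\ref{L:CD} are both of order $n^{-\beta/(2+\beta)}$, and both cease to
vanish at $\beta=0$. This reflects a property of the models. As shown in
Section~8.4 of \citet{MR13}, asymptotic equivalence fails under equidistant
design if only a bound on $\theta'$ is imposed: a multiple of
$(n-1)^{-1}\sin(\pi(n-1)x)$ vanishes at all design points, but can be tested
against zero with non-trivial power in $\cB_n$. Theorem~\ref{T:main} therefore
identifies one as the critical H\"older regularity for the equivalence.

\begin{thebibliography}{99}

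\bibitem[Brown and Low(1996)]{BL96}
Brown, L.D. and Low, M.G. (1996). Asymptotic equivalence of nonparametric
regression and white noise. {\it Ann. Statist.} {\bf 24}, 2384--2398.

\bibitem[Grama and Nussbaum(1998)]{GN98}
Grama, I. and Nussbaum, M. (1998). Asymptotic equivalence for nonparametric
generalized linear models. {\it Probab. Theory Related Fields} {\bf 111},
167--214.

\bibitem[Grama and Nussbaum(2002)]{GN02}
Grama, I. and Nussbaum, M. (2002). Asymptotic equivalence for nonparametric
regression. {\it Math. Methods Statist.} {\bf 11}, 1--36.

\bibitem[Janssen and Marohn(1994)]{JM94}
Janssen, A. and Marohn, F. (1994). On statistical information of extreme order
statistics, local extreme value alternatives, and Poisson point processes.
{\it J. Multivariate Anal.} {\bf 48}, 1--30.

\bibitem[Le Cam(1960)]{LC60}
Le Cam, L. (1960). An approximation theorem for the Poisson binomial
distribution. {\it Pacific J. Math.} {\bf 10}, 1181--1197.

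\bibitem[Le Cam and Yang(2000)]{LCY00}
Le Cam, L. and Yang, G.L. (2000). {\it Asymptotics in Statistics: Some Basic
Concepts}, 2nd ed., Springer, New York.

\bibitem[Marohn(1991)]{M91}
Marohn, F. (1991). Global sufficiency of extreme order statistics in location
models of Weibull type. {\it Probab. Theory Related Fields} {\bf 88}, 261--268.

\bibitem[Meister and Rei{\ss}(2013)]{MR13}
Meister, A. and Rei{\ss}, M. (2013). Asymptotic equivalence for nonparametric
regression with non-regular errors. {\it Probab. Theory Related Fields}
{\bf 155}, 201--229. Section and statement numbers refer to the preprint
arXiv:1101.5248 (2011).

\bibitem[Nussbaum(1996)]{N96}
Nussbaum, M. (1996). Asymptotic equivalence of density estimation and Gaussian
white noise. {\it Ann. Statist.} {\bf 24}, 2399--2430.

\bibitem[Ray and Schmidt-Hieber(2018)]{RSH18}
Ray, K. and Schmidt-Hieber, J. (2018). The Le Cam distance between density
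estimation, Poisson processes and Gaussian white noise. {\it Math. Stat. Learn.}
{\bf 1}, 101--170.

\bibitem[Reiss(1993)]{R93}
Reiss, R.-D. (1993). {\it A Course on Point Processes}, Springer, New York.

\bibitem[Rei{\ss} and Selk(2017)]{RS17}
Rei{\ss}, M. and Selk, L. (2017). Efficient estimation of functionals in
nonparametric boundary models. {\it Bernoulli} {\bf 23}, 1022--1055.

\bibitem[Tsybakov(2009)]{T09}
Tsybakov, A.B. (2009). {\it Introduction to Nonparametric Estimation}, Springer,
New York.

\end{thebibliography}

\end{document}
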